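\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\enc}{\mathcal{E}}
\newcommand{\dec}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\ages}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Online codes for analog signals with optimal loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real signal arrives one sample at a time. It must be encoded causally, with no gain in power, so as to withstand adversarial noise bounded in a time-weighted $\ell_1$ norm. Schulman and Srivastava showed that at a sufficiently small constant rate this can be done while losing, at time $t$, a factor $t^\delta$ relative to block coding. They also proved a lower bound of order $\sqrt{\log t}$, and asked for the gap to be narrowed, for a better rate, and for an explicit construction.

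We determine exactly which losses are possible. At every rate below one, a nondecreasing loss $L(t)$ is achievable up to a constant factor if and only if $\sum_t 1/(tL(t)^2)<\infty$. In particular, the optimal loss over a horizon $T$ is $\Theta(\sqrt{\log T})$. One linear encoder serves the whole family of time-weighted norms, including an endpoint that was previously excluded. We also give a deterministic polynomial-time construction with polylogarithmic loss, again at every rate below one. It rests on new explicit subspaces of $\ell_1^N$ of dimension $(1-o(1))N$ and polylogarithmic distortion.

\smallskip
\noindent\textsc{Keywords:} \emph{Online coding, Euclidean sections, Random matrices, Dispersers.}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}
We consider the model of real-time analog communication introduced by Schulman and Srivastava~\cite{SS}. A source produces real numbers $x_1,x_2,\dots$, one per step. An encoder $\enc$ of rate $1/\rho$ has sent $n_t=\lfloor\rho t\rfloor$ real symbols by the end of step $t$. It may neither look ahead nor amplify: writing $x_{[t]}$ for the first $t$ coordinates of $x$,
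\begin{equation}\label{eq:causal}
 \enc(x)_{[n_t]}=\enc(x_{[t]}),\qquad
 \norm[2]{\enc(x_{[t]})}\le\norm[2]{x_{[t]}}.\tag{*}
\end{equation}
An adversary who knows the signal and the code adds a vector $y$ to the transmission. At every step a decoder $\dec$ estimates the whole signal so far.

The latest samples are carried by only a few symbols, so they cannot be protected as well as the old ones. The norms of~\cite{SS} account for this. For $\mu\in[0,1]$, $x\in\R^t$ and $y\in\R^n$, they are
\[
 \norm[\star_\mu]{x}=\Big(\sum_{u=1}^t\Big(\frac{t-u+1}{t}\Big)^{\mu}x_u^2\Big)^{1/2},
 \qquad
 \norm[\dagger_\mu]{y}=\sum_{i=1}^{n}\Big(\frac{n-i+1}{n}\Big)^{-(1-\mu)/2}|y_i|.
\]
We say that a code has \emph{loss} $L$ for the parameter $\mu$ if
\begin{equation}\label{eq:loss}
 \norm[\star_\mu]{\dec(\enc(x)+y)-x}\le\frac{L(t)}{\sqrt t}\,\norm[\dagger_\mu]{y}
 \qquad\text{for all }t,\ x\in\R^t,\ y\in\R^{n_t}.\tag{**}
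\end{equation}
A block code of length $t$ can attenuate $\ell_1$ noise by a factor of order $t^{-1/2}$, so $L$ measures the price of causality.

\subsection{The known bounds and our main result}
The main theorem of~\cite{SS} gives loss $O(t^\delta)$ for each $\mu\in(0,1]$ and $\delta\in(0,1/2)$, provided that $\rho$ exceeds a constant depending on $\mu$ and $\delta$. The code is random. The same paper shows that a linear code with the same loss at all times $t\le T$ has loss $\Omega(\sqrt{\log T})$. It leaves open the gap between these bounds, the tradeoff between rate and loss, and the existence of an explicit code. Our result addresses all three.

\begin{theorem}[\textbf{Informal, see Theorems~\ref{thm:main}, \ref{thm:explicit} and~\ref{thm:lower}}]\label{thm:informal}
Fix any $\rho>1$ and $\mu\in[0,1]$.
\begin{enumerate}
\item For a positive nondecreasing function $L$, a code satisfying \eqref{eq:causal} with loss $O(L)$ exists if and only if
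\[
 \sum_{t\ge1}\frac1{t\,L(t)^2}<\infty .
\]
If communication ends at a known time $T\ge2$, the least loss valid for all $t\le T$ is $\Theta(\sqrt{\log T})$.
\item There is a code with loss $O((\log 2t)^A)$, for an absolute constant $A$, that can be constructed deterministically in polynomial time.
\end{enumerate}
In both parts the encoder is linear and does not depend on $\mu$, and the decoder solves a linear program. The lower bounds hold for nonlinear codes too.
\end{theorem}

For example, loss $\sqrt{\log t}\,(\log\log t)^{0.51}$ can be sustained forever at rate $0.99$, whereas loss $\sqrt{\log t\,\log\log t}$ cannot be sustained at any constant rate. Below rate one, the rate affects only the constant factor in the loss.

\subsection{Block coding and explicit Euclidean sections}
The \emph{distortion} of a subspace of $\R^N$ is the maximum of $\sqrt N\norm[2]{x}/\norm[1]{x}$ over its nonzero vectors. Block codes for $\ell_1$ noise correspond to subspaces of small distortion. Random subspaces of proportional dimension have constant distortion~\cite{FLM,Kashin}. To our knowledge, the best explicit construction of proportional dimension is that of Guruswami, Lee and Razborov~\cite{GLR}. It has dimension $(1-\eta)N$ and distortion $(\eta^{-1}\log\log N)^{O(\log\log N)}$, which is $(\log N)^{O(\log\log\log N)}$ for fixed $\eta$.

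Our explicit code needs a better bound than this. In Theorem~\ref{thm:block} we construct subspaces of dimension at least $(1-\eta)N$ and distortion
\[
 \eta^{-1}(\log N)^{O(1)} .
\]

\subsection{Related work}
The closest work is~\cite{SS}, and we know of no later improvement of its bounds. Besides the model and the decoder, we take four ideas from it: splitting the past into dyadic ranges, making a Gaussian block robust to low-dimensional perturbations by a net argument, sending a plain copy of the signal, and testing a code on a unit pulse to obtain a lower bound.

The discrete counterparts of these codes are Schulman's tree codes~\cite{Sch96}. Reusing randomness along the time axis to avoid a union bound over time is familiar from that setting; see~\cite{Sch96} and Sukhavasi and Hassibi~\cite{SH}. Our explicit code sends, at every dyadic scale, checks on one block during the next block. This layout goes back to Evans, Klugerman and Schulman~\cite{EKS}, and Gelles et al.~\cite{GHKRW} used systematic block codes of small redundancy to keep the rate constant. Explicit tree codes of constant rate and distance were recently announced by Dittmer and Ostrovsky~\cite{DO} and by Wang~\cite{Wang}. These concern Hamming distance over finite alphabets, where there is no power constraint.

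Our explicit sections also use known components. Indyk~\cite{Ind07} combined incoherent bases with extractors to obtain sections of sublinear dimension, and in~\cite{Ind08} used extractors to measure exactly sparse signals. Kerdock matrices serve as local checks on a graph in~\cite{GLR}. Hashing at every dyadic sparsity and then reducing the noise within each bucket is the plan of the random sketch of Gilbert et al.~\cite{GSTV}. The bound on a single coordinate through incoherence is standard; see~\cite{NNW}. What we add is the observation that a disperser lets this bound control each order statistic of a vector directly by its $\ell_1$ norm. Losses at different sparsities then add, whereas in~\cite{GLR} they multiply.

\subsection{Discussion}
Our explicit code does not reach the optimal loss. Its exponent $A$ depends on the degree of the dispersers of~\cite{TUZ}, and we have not computed it. We have also not optimized the dependence of the constants on $\rho$ as $\rho\to1$. The question in~\cite{SS} of speeding up the successive decoding steps is not treated here.

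\section{Online codes and robustly invertible matrices}

\subsection{Notation}
Throughout, $\rho>1$ is real, $k=\lceil\rho\rceil$, and $\lg=\log_2$. For a matrix, $\norm{\cdot}$ is the $\ell_2$ operator norm and $\norm[\mathrm F]{\cdot}$ is the Frobenius norm. The symbols sent at step $u$ are those with index in $(n_{u-1},n_u]$; there are between $1$ and $k$ of them. An infinite matrix $\C$ is \emph{$\rho$-lower triangular} if $\C_{iu}=0$ whenever $i\le n_{u-1}$. We write $\C_t$ for its leading $n_t\times t$ submatrix.

At time $t$, step $u\le t$ has \emph{age} $t-u+1$. It is convenient to express the noise norm through ages. Put
\[
 N_{t,\mu}(y)=\sum_{u=1}^t(t-u+1)^{-(1-\mu)/2}\sum_{n_{u-1}<i\le n_u}|y_i| .
\]
If symbol $i$ is sent at a step of age $a$, then $a\le n_t-i+1\le ka$. Also $t\le n_t\le kt$. Hence, for $y\in\R^{n_t}$,
\begin{equation}\label{eq:compare}
 k^{-1/2}\,t^{(1-\mu)/2}N_{t,\mu}(y)\le\norm[\dagger_\mu]{y}\le k^{1/2}\,t^{(1-\mu)/2}N_{t,\mu}(y).
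\end{equation}

A \emph{profile} is a nonincreasing function $g:\{1,2,\dots\}\to[0,\infty)$. It plays the role of $1/L$. For $x\in\R^t$, let $g\cdot x$ be the vector with entries $g(t-u+1)x_u$.

\subsection{The main theorems and the code}

\begin{theorem}[\textbf{The encoding matrix}]\label{thm:main}
For every $\rho>1$ there is $c=c(\rho)>0$ with the following property. For every profile $g$ with $\sum_{t\ge1}g(t)^2/t\le1$, there is an infinite $\rho$-lower triangular matrix $\C$ such that:
\begin{enumerate}
\item \textbf{\textup{Bounded power:}} $\norm{\C_t}\le1$ for all $t$.
\item \textbf{\textup{Robust invertibility:}} for all $t$, all $\mu\in[0,1]$ and all $x\in\R^t$,
\[
 \norm[\dagger_\mu]{\C_tx}\ \ge\ c\sqrt t\,\norm[\star_\mu]{g\cdot x}\ \ge\ c\,g(t)\sqrt t\,\norm[\star_\mu]{x}.
\]
\end{enumerate}
\end{theorem}

Theorem~2.1 of~\cite{SS} is the case in which $g(t)$ is a multiple of $t^{-\delta}$, $\mu>0$, and $\rho$ is a large integer. The middle term in item~(2) says more than \eqref{eq:loss} requires: the loss on a sample depends only on its age, however long the communication has lasted.

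\begin{theorem}[\textbf{An explicit encoding matrix}]\label{thm:explicit}
There is an absolute constant $A$ such that, for every fixed rational $\rho>1$, items \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} hold with $g(t)=(\lg 2t)^{-A}$ and some $c(\rho)>0$ for a rational $\rho$-lower triangular matrix $\C$ whose submatrix $\C_t$ is computable deterministically in time polynomial in $t$.
\end{theorem}

\begin{theorem}[\textbf{Summability is necessary}]\label{thm:lower}
Let $\mu\in[0,1]$ and let $g$ be a profile. Suppose that $\enc$ satisfies \eqref{eq:causal}, and that
\[
 g(t)\sqrt t\,\norm[\star_\mu]{\dec(\enc(x)+y)-x}\le\norm[\dagger_\mu]{y}
 \qquad\text{for all }t,\ x\in\R^t,\ y\in\R^{n_t}.
\]
Then $\sum_{t\ge1}g(t)^2/t\le16k^2$. Neither $\enc$ nor $\dec$ is assumed to be linear.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} fails at $\rho=1$. In that case $\C_t$ is square, and item~(2) makes it invertible when $g(t)>0$. The vector $x=\C_t^{-1}e_1$ has $|x_1|\ge1$ by item~(1), while $\norm[\dagger_\mu]{e_1}=1$. Thus $c\,g(t)\le t^{-1/2}$.
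\end{remark}

The code is obtained from the matrix as in~\cite{SS}. Set $\enc(x)=\C_tx$ for $x\in\R^t$, so that \eqref{eq:causal} holds. On receiving $z=\C_tx+y$, the decoder returns a vector $\hat x$ minimizing $\norm[\dagger_\mu]{z-\C_t\hat x}$, which is a linear program. The minimum is at most $\norm[\dagger_\mu]{y}$, so
\[
 c\,g(t)\sqrt t\,\norm[\star_\mu]{\hat x-x}\le\norm[\dagger_\mu]{\C_t(\hat x-x)}\le2\norm[\dagger_\mu]{y}.
\]
Theorem~\ref{thm:informal} now follows from the three theorems above. For an unbounded horizon, take $g$ proportional to $1/L$. For a horizon $T$, take $g$ constant on $[1,T]$ and zero afterwards. For the explicit code at an irrational $\rho$, the proof in Section~\ref{sec:explicit} applies with the same nonzero symbols; only the schedule $n_t$ has to be supplied.

\section{Overview}
Both codes send the signal itself, together with a thin stream of parity symbols. The plain copy already has large $\ell_1$ norm unless the signal is close to sparse, and few parities are needed to detect a sparse vector. This is why the rate can approach one.

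The parities of \emph{scale} $j$ encode blocks of length about $2^j$, after a delay of about $2^j$. In the optimal code they have amplitude $w_j\approx g(2^j)$, and the hypothesis on $g$ says that $\sum_jw_j^2$ is bounded. Giving each scale its own time slots would cost a further unbounded factor, so the scales must be added on top of one another. This raises three difficulties.

The first is power. The triangle inequality bounds the operator norm of the sum by $\sum_jw_j$, and we need a bound in terms of $\sum_jw_j^2$. We nest the blocks, and make the range of each new block orthogonal to the few output directions in which the previous scales are large. The squared norm then grows by only $O(w_j^2)$ (Lemma~\ref{lem:norm}).

The second is that smaller scales might cancel scale $j$. On sparse inputs their output lies in a small family of low-dimensional subspaces, and a random block avoids all of them (Lemma~\ref{lem:gauss}(b)). The error in passing to sparse inputs is paid for by the plain copy. No induction over scales is involved here; in~\cite{SS} such an induction loses a constant factor per scale, which accumulates to $t^\delta$.

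The third is that larger scales might cancel scale $j$. We superpose only scales that are congruent modulo a constant $r$. A much longer block puts little of its output into the short window where scale $j$ is read (Lemma~\ref{lem:gauss}(c)). The total interference is exponentially small in $r$, while the cost of keeping $O(r)$ separate streams is polynomial in $r$. So the interference can be absorbed (Theorem~\ref{thm:parity}).

All of this is done for $\mu=0$. Section~\ref{sec:matrix} deduces the other values of $\mu$ by averaging over earlier times. The explicit code of Section~\ref{sec:explicit} can afford separate slots for each scale, and there the work lies in constructing the blocks.

\section{Nested projected Gaussian matrices}\label{sec:nested}

\subsection{Technical preliminaries}\label{sec:prelim}
Group the steps into consecutive \emph{frames} of $q$ steps each. Let $x(\tau)\in\R^q$ be the signal in frame $\tau$, with $x(\tau)=0$ for $\tau\le0$. A \emph{parity map with $\ell$ streams} is a linear map $x\mapsto p$, where $p(\tau)\in\R^\ell$ depends only on the frames before $\tau$. A subscript that is a set of frames denotes restriction to that set.

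When $F$ frames are complete, frame $\tau\le F$ has \emph{age} $F-\tau+1$. We write $x\ages ab$ for the restriction of $x$ to the frames with age in $(a,b]$, and likewise for other sequences. For $j\ge0$, the \emph{window} $W_j$ is the set of frames with age in $(2^j,2^{j+4}]$. Put
\[
 \nu=\sum_{\tau=1}^F\frac{\norm[1]{x(\tau)}+\norm[1]{p(\tau)}}{\sqrt{F-\tau+1}},
 \qquad
 \nu_j=2^{-j/2}\big(\norm[1]{x_{W_j}}+\norm[1]{p_{W_j}}\big).
\]
A frame of age $a$ lies in at most four windows $W_j$, and $2^{-j/2}\le4a^{-1/2}$ for each of them. Therefore
\begin{equation}\label{eq:nu}
 \sum_j\nu_j\le16\nu .
\end{equation}
Given a profile $g$ and positive integers $B,a_0$, call a parity map \emph{$(g,B,a_0)$-good} if, for all $F$ and $x$,
\begin{align}
 \sum_{\tau\le F}\norm[2]{p(\tau)}^2&\le B^2\sum_{\tau\le F}\norm[2]{x(\tau)}^2,\label{eq:goodP}\\
 \sum_{a>a_0}g(a)^2\norm[2]{x(F-a+1)}^2&\le B^2\nu^2.\label{eq:goodI}
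\end{align}
This section constructs a good parity map. Its blocks come from the following lemma, which is proved in Appendix~\ref{sec:gauss}.

\begin{lemma}[\textbf{One block}]\label{lem:gauss}
There is an absolute constant $q_0$ for which the following holds. Let $m\ge q\ge q_0$, with $m$ and $q$ powers of two. Let $M$ be an $m\times qm$ matrix with $\norm M\le2\sqrt q$, and let $V\subseteq\R^m$ be a subspace of dimension at most $m/q$. Then there is an $m\times qm$ matrix $\Gamma$ such that:
\begin{enumerate}
\item[(a)] $\norm\Gamma\le1$, and the range of $\Gamma$ is orthogonal to $V$.
\item[(b)] For all $x,z\in\R^{qm}$,
\[
 \sqrt m\,\norm[2]{x}\le q^2\big(\norm[1]{\Gamma x+Mz}+\norm[1]{x}+\norm[1]{z}\big).
\]
\item[(c)] For every integer $0\le h\le\lg m$, every set $R$ of at most $2^{-h}m$ consecutive rows, and all $x\in\R^{qm}$,
\[
 \norm[2]{(\Gamma x)_R}\le3\sqrt{h+1}\,\big(2^{-h/2}\norm[2]{x}+m^{-1/2}\norm[1]{x}\big).
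\]
\end{enumerate}
\end{lemma}

\subsection{The matrices $M_j$ and their operator norm}
Fix $\rho$ and $g$ as in Theorem~\ref{thm:main}, and set $w_j=g(2^j)/2$. The terms of $\sum_tg(t)^2/t$ with $2^{j-1}<t\le2^j$ add up to at least $g(2^j)^2/2$. Since $w_j$ is nonincreasing, we get
\begin{equation}\label{eq:w}
 \sum_{j\ge1}w_j^2\le1,\qquad w_j\le j^{-1/2}.
\end{equation}
Let $r\ge4$ be an integer, to be fixed in the proof of Theorem~\ref{thm:parity} as a function of $\rho$ alone. Let $q$ be the least power of two with $q\ge\max\{r,2r/(\rho-1)\}$. Then $q=O_\rho(r)$, and we take $r$ large enough that $q_0\le q\le2^r$.

For $j\ge r$ we define $2^j\times q2^j$ matrices $M_j$ and $\Gamma_j$. Start with $M_j=0$ for $r\le j<2r$. Given $M_j$, let $V_j$ be the span of its left singular vectors with singular value greater than $\sqrt q$. Let $\Gamma_j$ be the matrix that Lemma~\ref{lem:gauss} provides for $M_j$ and $V_j$, and set
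\begin{equation}\label{eq:rec}
 M_{j+r}=\Id\otimes M_j+w_j\,Z\otimes\Gamma_j .
\end{equation}
Here $\Id$ and $Z$ are $2^r\times2^r$, and $Z$ has ones in the positions $(\beta+2,\beta)$ and zeros elsewhere. So $M_{j+r}$ has copies of $M_j$ on its block diagonal and copies of $w_j\Gamma_j$ two blocks below it.

\begin{lemma}\label{lem:norm}
The recursion is well defined, and $\norm{M_j}\le2\sqrt q$ for all $j\ge r$.
\end{lemma}

\begin{proof}
Let $\sigma_j=\sum_{1\le i<j}w_i^2\le1$. We show by induction that
\[
 \norm[\mathrm F]{M_j}^2\le2^j\sigma_j,\qquad\norm{M_j}^2\le2q+2\sigma_j .
\]
These bounds give $\dim V_j\le2^j/q$ and $\norm{M_j}\le2\sqrt q$, so that Lemma~\ref{lem:gauss} applies. They are trivial for $j<2r$. Assume them for $j$, and note that $\sigma_j+w_j^2\le\sigma_{j+r}$.

The two terms of \eqref{eq:rec} have disjoint supports, and $\norm[\mathrm F]{\Gamma_j}^2\le2^j$. Hence $\norm[\mathrm F]{M_{j+r}}^2\le2^{j+r}(\sigma_j+w_j^2)$.

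For the operator norm, write $P=\Id\otimes M_j$ and $Q=Z\otimes\Gamma_j$, so $\norm Q\le1$. Split $v=v'+v''$ orthogonally, where $v'$ is the projection of $v$ onto the right singular vectors of $P$ with singular value greater than $\sqrt q$. Then $Pv'$ lies in $\R^{2^r}\otimes V_j$. Both $Pv''$ and $Qv$ are orthogonal to this space, the latter by Lemma~\ref{lem:gauss}(a). Therefore
\begin{align*}
 \norm[2]{M_{j+r}v}^2&=\norm[2]{Pv'}^2+\norm[2]{Pv''+w_jQv}^2\\
 &\le(2q+2\sigma_j)\norm[2]{v'}^2+2q\norm[2]{v''}^2+2w_j^2\norm[2]{v}^2
 \le(2q+2\sigma_{j+r})\norm[2]{v}^2.\qedhere
\end{align*}
\end{proof}

\subsection{The parity map}
The last two block columns of $Z\otimes\Gamma_j$ are zero. To cover the frames that they miss, we use the standard device of two shifted grids. For $j\ge r$, let $o_j$ be the sum of $2^{i-1}$ over all $i\equiv j\pmod r$ with $r\le i\le j$. Then $1/2\le o_j/2^j\le2/3$. For $e\in\{0,1\}$, a \emph{$(j,e)$-interval} is a set of frames of the form
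\[
 e\,o_j+(\beta2^j,(\beta+1)2^j],\qquad\beta\in\Z .
\]
Since $2^j$ divides $o_{j+r}-o_j$, each $(j+r,e)$-interval is a union of $2^r$ consecutive $(j,e)$-intervals. A \emph{$(j,e)$-link} is a pair $(I,J)$ of $(j,e)$-intervals that lie in the same $(j+r,e)$-interval and satisfy $J=I+2^{j+1}$. We call $I$ its source and $J$ its target.

\begin{lemma}\label{lem:cover}
For each $j\ge r$, every frame lies in the source of a $(j,0)$-link or of a $(j,1)$-link.
\end{lemma}

\begin{proof}
Otherwise some frame is among the last $2^{j+1}$ frames of both its $(j+r,0)$-interval and its $(j+r,1)$-interval. But the right endpoints of these two intervals differ by at least $2^{j+r}/3>2^{j+1}$.
\end{proof}

Define a real sequence $z_{j,e}$, indexed by frames, by setting $(z_{j,e})_J=w_j\Gamma_jx_I$ for each $(j,e)$-link $(I,J)$, and $z_{j,e}=0$ outside the targets. The parity map has one stream for each residue modulo $r$ and each $e$, so $\ell=2r$. The stream containing scale $j$ and grid $e$ is
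\[
 p_{j,e}=\sum_{i\ge r,\ i\equiv j\ (\mathrm{mod}\ r)}z_{i,e}.
\]
The value $z_{i,e}(\tau)$ depends only on frames before $\tau-2^i$. So the sum is finite at each frame and defines a parity map. By induction from \eqref{eq:rec}, every $(j,e)$-interval $J$ satisfies
\begin{equation}\label{eq:lowscales}
 \sum_{r\le i<j,\ i\equiv j\ (\mathrm{mod}\ r)}(z_{i,e})_J=M_jx_J .
\end{equation}

\subsection{Invertibility}
Fix $F$ and $x$. For $j\ge r$ and $i\ge j+r$, put
\[
 \xi_j=w_j\norm[2]{x\ages{2^{j+2}}{2^{j+3}}},\qquad
 \Xi=\Big(\sum_{j\ge r}\xi_j^2\Big)^{1/2},\qquad
 D_{ij}=\sum_{e=0}^1\norm[2]{(z_{i,e})_{W_j}} .
\]
Only finitely many of the $\xi_j$ and $D_{ij}$ are nonzero. Our aim is to bound $\Xi$ by a multiple of $\nu$. The first lemma bounds $\xi_j$ up to the interference $D_{ij}$ from larger scales, and the second bounds that interference.

\begin{lemma}\label{lem:scale}
For all $j\ge r$, we have $\xi_j\le4q^2\big(\nu_j+\sum_{i\ge j+r}D_{ij}\big)$.
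\end{lemma}

\begin{proof}
Let $(I,J)$ be a $(j,e)$-link. By \eqref{eq:lowscales},
\[
 (p_{j,e})_J=\Gamma_j(w_jx_I)+M_jx_J+\sum_{i>j,\ i\equiv j\ (\mathrm{mod}\ r)}(z_{i,e})_J .
\]
Apply Lemma~\ref{lem:gauss}(b) to the vectors $w_jx_I$ and $x_J$. As $w_j\le1$, this gives
\begin{equation}\label{eq:link}
 w_j\norm[2]{x_I}\le q^22^{-j/2}\Big(\norm[1]{(p_{j,e})_J}+\norm[1]{x_I}+\norm[1]{x_J}+\sum_{i\ge j+r}\norm[1]{(z_{i,e})_J}\Big).
\end{equation}
By Lemma~\ref{lem:cover}, a frame of age $a\in(2^{j+2},2^{j+3}]$ lies in the source of such a link. All frames of that link have age in $(a-3\cdot2^j,a+2^j)$, so the link is contained in $W_j$. Thus $\xi_j$ is at most the sum of the left side of \eqref{eq:link} over both values of $e$ and all $(j,e)$-links contained in $W_j$. For fixed $e$, the sources are pairwise disjoint, and so are the targets. The first three terms on the right therefore contribute at most $4q^2\nu_j$. The last contributes at most $4q^2\sum_iD_{ij}$, by Cauchy--Schwarz and $|W_j|\le2^{j+4}$.
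\end{proof}

\begin{lemma}\label{lem:interf}
There is an absolute constant $K$ such that
\[
 \Big(\sum_{j\ge r}\Big(\sum_{i\ge j+r}D_{ij}\Big)^2\Big)^{1/2}\le K\big(2^{-r/3}\,\Xi+r^{3/2}\nu\big).
\]
\end{lemma}

\begin{proof}
For $i\ge2r$ let $\zeta_i=\xi_{i-2}+\xi_{i-1}$. The sequence $(\zeta_i)$ has $\ell_2$ norm at most $2\Xi$.

Let $0\le h\le i$. For each $e$, the frames of age at most $2^{i-h}$ meet at most two $(i,e)$-intervals. If one of these is the target of a link, then all frames of its source $I$ have age in $(2^i,2^{i+2}]$. Hence $w_i\norm[2]{x_I}\le\zeta_i$ by monotonicity of the weights, and $2^{-i/2}\norm[1]{x_I}\le\nu_i$. Lemma~\ref{lem:gauss}(c) now yields
\begin{equation}\label{eq:short}
 \sum_{e=0}^1\norm[2]{z_{i,e}\ages0{2^{i-h}}}\le12\sqrt{h+1}\,\big(2^{-h/2}\zeta_i+w_i\nu_i\big).
\end{equation}
Let $h_i=r+\lceil6\lg i\rceil$. Call a pair $(i,j)$ with $j\ge r$ and $i\ge j+r$ \emph{near} if $i-j-4\le h_i$, and \emph{far} otherwise. We bound the contributions of the two kinds separately.

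For a near pair, $D_{ij}$ is bounded by \eqref{eq:short} with $h=i-j-4\in[r-4,h_i]$. Group the terms involving $\zeta_i$ by the value of $h$, and use the triangle inequality in $\ell_2$. Add up the terms involving $\nu_i$ directly; there are at most $h_i+1$ of them for each $i$. The near pairs thus contribute at most
\begin{equation}\label{eq:near}
 24\,\Xi\sum_{h\ge r-4}\sqrt{h+1}\,2^{-h/2}+12\sum_{i\ge2r}(h_i+1)^{3/2}w_i\nu_i .
\end{equation}

Now fix an $i$ that occurs in a far pair, so that $h_i<i$. The windows $W_j$ with $(i,j)$ far consist of frames of age at most $2^{i-h_i}$, and they cover each frame at most four times. Hence $\big(\sum_{j:\,(i,j)\text{ far}}D_{ij}^2\big)^{1/2}$ is at most twice the left side of \eqref{eq:short} with $h=h_i$. Summing over $i$ and using $\zeta_i\le2\Xi$, the far pairs contribute at most
\begin{equation}\label{eq:far}
 48\,\Xi\sum_{i\ge2r}\sqrt{h_i+1}\,2^{-h_i/2}+24\sum_{i\ge2r}\sqrt{h_i+1}\,w_i\nu_i .
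\end{equation}

We have $\sqrt{h+1}\,2^{-h/2}\le2\cdot2^{-h/3}$ and $2^{-h_i/3}\le2^{-r/3}i^{-2}$. So the coefficients of $\Xi$ in \eqref{eq:near} and \eqref{eq:far} are $O(2^{-r/3})$. By \eqref{eq:w}, $(h_i+1)^{3/2}w_i=O(r^{3/2})$ uniformly in $i$. The remaining terms are therefore $O(r^{3/2}\nu)$, by \eqref{eq:nu}.
\end{proof}

\begin{theorem}\label{thm:parity}
There are $r$, $B$ and $a_0$, depending only on $\rho$, for which the parity map above is $(g,B,a_0)$-good.
\end{theorem}

\begin{proof}
For \eqref{eq:goodP}, we may assume that $x$ vanishes after frame $F$. Write a given stream as $p_{j,e}$ with $j\ge r$ and $2^j\ge F$. Scales $i\ge j$ contribute nothing up to frame $F$. By \eqref{eq:lowscales}, the smaller scales together act as a block diagonal operator with blocks $M_j$. Summing over the $2r$ streams, Lemma~\ref{lem:norm} gives \eqref{eq:goodP} whenever $B^2\ge8rq$.

For \eqref{eq:goodI}, Lemmas~\ref{lem:scale} and~\ref{lem:interf} together with \eqref{eq:nu} give
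\[
 \Xi\le4Kq^22^{-r/3}\,\Xi+4q^2(16+Kr^{3/2})\,\nu .
\]
Since $q=O_\rho(r)$, we can fix $r=r(\rho)$ so that $4Kq^22^{-r/3}\le1/2$. Then $\Xi\le8q^2(16+Kr^{3/2})\nu$. Finally, $g(a)\le2w_j$ for $a>2^{j+2}$. So with $a_0=2^{r+2}$, the left side of \eqref{eq:goodI} is at most $4\Xi^2$.
\end{proof}

\section{The encoding matrix}\label{sec:matrix}
We first show that the case $\mu=0$, if it holds at all times, implies all the others.

\begin{lemma}\label{lem:mu}
Let $\C$ be $\rho$-lower triangular and let $g$ be a profile. Suppose that
\begin{equation}\label{eq:master}
 \norm[2]{g\cdot x}\le\lambda\,N_{t,0}(\C_tx)\qquad\text{for all }t\text{ and }x\in\R^t .
\end{equation}
Then item \textup{(2)} of Theorem~\ref{thm:main} holds with $c=1/(8\lambda\sqrt k)$.
\end{lemma}

\begin{proof}
Fix $t$, $x$ and $\mu$. Let $X_a=g(a)x_{t-a+1}$, and let $Y_a$ be the $\ell_1$ norm of the symbols of $\C_tx$ sent at the step of age $a$. Both are zero for $a>t$. Put $\Phi(d)=(\sum_{a>d}X_a^2)^{1/2}$. Apply \eqref{eq:master} at time $t-d$, and use $g(a)\le g(a-d)$. This gives
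\begin{equation}\label{eq:earlier}
 \Phi(d)\le\lambda\sum_{b>d}(b-d)^{-1/2}Y_b
\end{equation}
for $0\le d<t$. For $d\ge t$ both sides vanish.

Average \eqref{eq:earlier} over $2^h\le d<2^{h+1}$, where $h\ge0$. The coefficient of $\lambda Y_b$ is zero if $b\le2^h$. It is at most $2\cdot2^{-h/2}\le4b^{-1/2}$ if $2^h<b<2^{h+2}$, and at most $(b/2)^{-1/2}$ if $b\ge2^{h+2}$. Since $\Phi$ is nonincreasing,
\begin{equation}\label{eq:avg}
 \Phi(2^{h+1}-1)\le4\lambda\sum_{b>2^h}b^{-1/2}Y_b .
\end{equation}
Let $\delta_h=2^{\mu(h+1)}-2^{\mu h}\ge0$. By telescoping,
\[
 a^\mu\le2\Big(1+\sum_{h\ge0:\,2^{h+1}\le a}\delta_h\Big),\qquad
 1+\sum_{h\ge0:\,2^h<b}\delta_h\le2b^\mu .
\]
Using \eqref{eq:earlier} with $d=0$, then \eqref{eq:avg} and Minkowski's inequality, we obtain
\begin{align*}
 t^{\mu/2}\norm[\star_\mu]{g\cdot x}=\Big(\sum_aa^\mu X_a^2\Big)^{1/2}
 &\le\sqrt2\,\Big(\Phi(0)^2+\sum_{h\ge0}\delta_h\Phi(2^{h+1}-1)^2\Big)^{1/2}\\
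 &\le4\sqrt2\,\lambda\sum_bb^{-1/2}Y_b\Big(1+\sum_{h\ge0:\,2^h<b}\delta_h\Big)^{1/2}
 \le8\lambda\,N_{t,\mu}(\C_tx).
\end{align*}
The first inequality of item~(2) follows from \eqref{eq:compare}. The second holds because $g$ is nonincreasing.
\end{proof}

\begin{lemma}\label{lem:assemble}
Let $g$ be a profile with $g(1)\le1$. Suppose there is a $(g,B,a_0)$-good parity map with frame length $q$ and $\ell\le(\rho-1)q$ streams. Then there is a $\rho$-lower triangular matrix satisfying both items of Theorem~\ref{thm:main}, with $c$ depending only on $\rho,q,B,a_0$.
\end{lemma}

\begin{proof}
Each frame has at least $\lfloor\rho q\rfloor\ge q+\ell$ symbols. Let the first symbol of step $u$ be $x_u/(B+1)$. Put $p(\tau)/(B+1)$ in the first $\ell$ remaining symbols of frame $\tau$, and set all other symbols to zero. Since $p(\tau)$ depends only on earlier frames, this defines a $\rho$-lower triangular matrix $\C$. Extending $x\in\R^t$ by zeros and applying \eqref{eq:goodP} with $F=\lceil t/q\rceil$ gives $\norm{\C_t}^2\le(1+B^2)/(B+1)^2\le1$.

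It remains to check \eqref{eq:master}. Let $F=\lfloor t/q\rfloor$. A step in a frame of age $a$ has age between $a$ and $(a+1)q\le2aq$ at time $t$. Hence $\nu\le\sqrt{2q}\,(B+1)N_{t,0}(\C_tx)$. By \eqref{eq:goodI}, the steps in frames of age greater than $a_0$ contribute at most $B\nu$ to $\norm[2]{g\cdot x}$. All other steps, including those of an unfinished frame, have age at most $(a_0+1)q$. Their contribution is at most the $\ell_1$ norm of $x$ on these steps. Because of the plain copy, this is at most $\sqrt{(a_0+1)q}\,(B+1)N_{t,0}(\C_tx)$. So \eqref{eq:master} holds, and Lemma~\ref{lem:mu} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis on $g$ implies $g(1)\le1$. The parity map of Theorem~\ref{thm:parity} has $2r\le(\rho-1)q$ streams, and $q,B,a_0$ depend only on $\rho$. Apply Lemma~\ref{lem:assemble}.
\end{proof}

\section{An explicit encoding matrix}\label{sec:explicit}

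\subsection{Two known constructions}
The first is the disperser of Ta-Shma, Umans and Zuckerman with error $1/2$. On $n$-bit inputs it has seed length $O(\log n)$ and entropy loss $O(\log n)$, for every value of the entropy. We state it in terms of the neighborhoods of its right vertices.

\begin{fact}[{\cite[Theorem~1.4]{TUZ}}]\label{fct:disp}
There is an absolute integer constant $\alpha$ for which the following holds. Let $N=2^n$ with $n\ge2$, let $d=n^\alpha$, and let $s\le N$ be a power of two. In deterministic time polynomial in $N$, one can construct sets $S_1,\dots,S_b\subseteq[N]$ with $b\ge s/d$ such that each point lies in at most $d$ of them, and each set of $s$ points meets at least $b/2$ of them.
\end{fact}

The last two properties imply $b\le2ds$. The second construction comes from Kerdock codes.

\begin{fact}[{\cite[Proposition~3.2]{GLR}}]\label{fct:kerdock}
Let $\kappa$ be a power of four and let $R\le\kappa/2$ be a positive integer. In deterministic polynomial time one can construct a $\kappa\times R\kappa$ matrix $U$ with entries $\pm\kappa^{-1/2}$ and $\norm U\le\sqrt R$, whose distinct columns have inner products at most $\kappa^{-1/2}$ in absolute value.
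\end{fact}

\subsection{Explicit sections of polylogarithmic distortion}

\begin{theorem}[\textbf{An explicit block}]\label{thm:block}
There is an absolute constant $A_0$ for which the following holds. Let $N=2^n$ with $n\ge2$, and let $1/\eta$ be a positive integer. In deterministic time polynomial in $N/\eta$, one can construct a rational matrix $H$ with $N$ columns, at most $\eta N$ rows and $\norm H\le1$, such that
\[
 \sqrt N\,\norm[2]{x}\le\eta^{-1}n^{A_0}\big(\norm[1]{x}+\norm[1]{Hx}\big)\qquad\text{for all }x\in\R^N .
\]
In particular, $\ker H$ has dimension at least $(1-\eta)N$ and distortion at most $\eta^{-1}(\lg N)^{A_0}$.
\end{theorem}

For other values of $N$, one can halve $\eta$ and pad $x$ with zeros to the next power of two.

\begin{proof}
Let $d=n^\alpha$ and $m=\eta N/(n+1)$, and let $R=16dN/m$, which is an integer. Write $x_s^*$ for the $s$th largest of the numbers $|x_i|$. For each $s\in\{1,2,4,\dots,N\}$ we build a matrix $H_s$ with at most $m$ rows such that $\norm{H_s}^2\le dR$ and
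\begin{equation}\label{eq:order}
 \sqrt s\,x_s^*\le8\sqrt{d/m}\,\big(\norm[1]{H_sx}+(d+\sqrt R)\norm[1]{x}\big)\qquad\text{for all }x .
\end{equation}
Take the sets $S_1,\dots,S_b$ that Fact~\ref{fct:disp} provides for this $s$.

If $m/b<8R$, let $H_s$ have no rows. In this case $s\ge b/(2d)>m/(16dR)$, and \eqref{eq:order} follows from $x_s^*\le\norm[1]{x}/s$.

Otherwise, let $\kappa$ be the largest power of four not exceeding $m/b$. Then $\kappa>m/(4b)\ge2R$, so Fact~\ref{fct:kerdock} provides a matrix $U$. Discard the sets with more than $R\kappa$ elements. The sizes of all the sets add up to at most $dN$, and $R\kappa>4dN/b$, so fewer than $b/4$ sets are discarded. Let $H_sx$ be the concatenation of the vectors $Ux_S$ over the remaining sets $S$, where $x_S$ is padded with zeros to length $R\kappa$. Then $H_s$ has at most $b\kappa\le m$ rows, and
\[
 \norm[2]{H_sx}^2\le R\sum_S\norm[2]{x_S}^2\le dR\norm[2]{x}^2 .
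\]
For a remaining set $S$ and $i\in S$, let $U_i$ be the column of $U$ that multiplies $x_i$. Then
\[
 x_i=\langle U_i,Ux_S\rangle-\sum_{l\in S\setminus\{i\}}\langle U_i,U_l\rangle x_l,
 \qquad\text{so}\qquad
 \sqrt\kappa\,|x_i|\le\norm[1]{Ux_S}+\norm[1]{x_S}.
\]
The positions of the $s$ largest coordinates of $x$ meet at least $b/4$ of the remaining sets. Each of these sets contains an $i$ with $|x_i|\ge x_s^*$. Summing over them,
\[
 \tfrac14\,b\sqrt\kappa\;x_s^*\le\norm[1]{H_sx}+d\norm[1]{x}.
\]
Since $b\sqrt\kappa=\sqrt b\sqrt{b\kappa}\ge\frac12\sqrt{sm/d}$, this proves \eqref{eq:order}.

Let $H$ be the stack of the $n+1$ matrices $H_s$, divided by $\Lambda=\lceil\sqrt{(n+1)dR}\,\rceil$. It is rational, has at most $\eta N$ rows, and has norm at most $1$. Grouping the coordinates whose rank lies in $[s,2s)$, we get
\[
 \sqrt N\,\norm[2]{x}\le\sqrt N\sum_s\sqrt s\,x_s^*
 \le8\sqrt{dN/m}\,\big(\Lambda\norm[1]{Hx}+(n+1)(d+\sqrt R)\norm[1]{x}\big).
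\]
Each of $\sqrt{dN/m}$, $\Lambda$ and $d+\sqrt R$ is at most $n^{O(1)}\eta^{-1/2}$, and the theorem follows.
\end{proof}

\subsection{The code}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $q\ge1$ be the least power of two with $(\rho-1)q\ge1$. We build a parity map with one stream, in the notation of Section~\ref{sec:prelim}.

For $j\ge8$, let $d_j$ be the power of two in $[2j^2,4j^2)$. It divides both $2^j$ and $d_{j+1}$. Choose pairwise disjoint residue classes $P_j$ modulo $d_j$ greedily. This is possible because the earlier classes are unions of classes modulo $d_j$, and their total density is less than $1$.

Let $H^{(j)}$ be the matrix of Theorem~\ref{thm:block} with $N=q2^j$ and $\eta=1/(qd_j)$. It has at most $2^j/d_j$ rows. For each interval of frames $I=(\beta2^j,(\beta+1)2^j]$, write the entries of $H^{(j)}x_I/j$ into the $2^j/d_j$ frames of $P_j\cap(I+2^j)$, one per frame. All unassigned parities are zero. This is a parity map, and it satisfies \eqref{eq:goodP} for any $B\ge1$ because $\sum_{j\ge8}j^{-2}\le1$.

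If such an interval $I$ contains a frame with age in $(2^{j+2},2^{j+3}]$, then both $I$ and $I+2^j$ lie in $W_j$. Summing the inequality of Theorem~\ref{thm:block} over these intervals gives
\[
 \norm[2]{x\ages{2^{j+2}}{2^{j+3}}}
 \le\frac{qd_j(j+\lg q)^{A_0}}{\sqrt{q2^j}}\big(\norm[1]{x_{W_j}}+j\norm[1]{p_{W_j}}\big)
 \le O_q\big(j^{A_0+3}\big)\,\nu_j .
\]
Take $A=A_0+3$ and $g(a)=(\lg2a)^{-A}$. Then $g(a)\le j^{-A}$ for the ages in question. Summing over $j\ge8$ and using \eqref{eq:nu}, we obtain \eqref{eq:goodI} with $a_0=2^{10}$ and an integer $B$ depending only on $q$.

Lemma~\ref{lem:assemble} now gives the matrix $\C$, and its entries are rational. The submatrix $\C_t$ involves only the blocks $H^{(j)}$ with $2^j\le t$, so it can be computed in time polynomial in $t$.
\end{proof}

\section{Optimality of the loss: A lower bound}
As in~\cite{SS}, we test the code on the unit pulse at time $1$. In place of the duality argument used there, we apply Hardy's inequality~\cite[Theorem~326]{HLP}: every nonnegative sequence $(Y_u)$ satisfies
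\[
 \sum_{T\ge1}\Big(\frac1T\sum_{u\le T}Y_u\Big)^2\le4\sum_{u\ge1}Y_u^2 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $v$ be the infinite transmission for the signal $e_1=(1,0,0,\dots)$, and let $Y_u$ be the $\ell_1$ norm of its symbols at step $u$. By \eqref{eq:causal}, $\norm[2]{v}\le1$, so $\sum_uY_u^2\le k$.

Fix $t$ with $g(t)>0$. The power constraint forces $\enc(0)=0$, so the decoding guarantee with $x=0$ and $y=0$ forces $\dec(0)=0$. Now take $x=e_1$ and $y=-v_{[n_t]}$. The decoder again receives $0$, and $\norm[\star_\mu]{e_1}=1$. Therefore
\[
 g(t)\sqrt t\le\norm[\dagger_\mu]{v_{[n_t]}}\le\norm[\dagger_0]{v_{[n_t]}}
 \le\sqrt{kt}\,\sum_{u\le t}(t-u+1)^{-1/2}Y_u ,
\]
where the last step is \eqref{eq:compare}. The resulting inequality also holds when $g(t)=0$. Divide it by $\sqrt t$ and sum over $t\le T$. Since $g$ is nonincreasing, $Tg(T)\le2\sqrt{kT}\sum_{u\le T}Y_u$. Hence
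\[
 \sum_{T\ge1}\frac{g(T)^2}{T}\le4k\sum_{T\ge1}\Big(\frac1T\sum_{u\le T}Y_u\Big)^2\le16k^2 .\qedhere
\]
\end{proof}

\appendix

\section{Projected Gaussian blocks}\label{sec:gauss}
We prove Lemma~\ref{lem:gauss} using three standard facts.

\begin{fact}[{\cite[Theorem~II.13]{DS}}]\label{fct:gnorm}
If $G$ is an $m\times n$ matrix of independent standard Gaussians and $\theta>0$, then $\norm G>\sqrt m+\sqrt n+\theta$ with probability at most $\exp(-\theta^2/2)$.
\end{fact}

\begin{fact}[see \cite{FLM}]\label{fct:net}
In a normed space of dimension at most $s$, the ball and the sphere of radius $\theta$ have $\epsilon$-nets of size at most $(3\theta/\epsilon)^s$, for $0<\epsilon\le\theta$.
\end{fact}

\begin{fact}[see \cite{CRT}]\label{fct:shell}
Write $x=x^{(1)}+x^{(2)}+\cdots$, where $x^{(1)}$ keeps the $s$ entries of $x$ of largest magnitude, $x^{(2)}$ keeps the next $s$, and so on. Then $\sum_{l\ge2}\norm[2]{x^{(l)}}\le\norm[1]{x}/\sqrt s$.
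\end{fact}

The last fact holds because every entry of $x^{(l+1)}$ has magnitude at most $\norm[1]{x^{(l)}}/s$.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $n=qm$ and $s=m/q$. Let $G$ be an $m\times n$ matrix of independent standard Gaussians, let $\Pi$ be the orthogonal projection onto $V^\perp$, and set
\[
 \Gamma=\frac{\Pi G}{3\sqrt n}.
\]
We show that (a), (b) and (c) hold together with positive probability when $q_0$ is large. For $S\subseteq[n]$, write $\R^S$ for the vectors supported on $S$.

\smallskip
\emph{Property (a).} By Fact~\ref{fct:gnorm}, the event $\norm G\le3\sqrt n$ fails with probability at most $\exp(-n/2)$. This event implies (a). It also implies $\norm[1]{Gx}\le3m\sqrt q\,\norm[2]{x}$ for all $x$.

\smallskip
\emph{Property (b).} We first show that, apart from a further event of probability at most $2^{-m/2}$,
\begin{equation}\label{eq:sparse}
 \norm[1]{Gx+v}\ge\frac m{10}\norm[2]{x}
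 \qquad\text{whenever }|S|=|S'|=s,\quad x\in\R^S,\quad v\in V+M\R^{S'} .
\end{equation}
For each $S$, fix a $1/(60\sqrt q)$-net of the Euclidean unit sphere of $\R^S$. For each $S'$, the space $V+M\R^{S'}$ has dimension at most $2s$; fix an $(m/20)$-net, in $\ell_1$, of its $\ell_1$ ball of radius $4m\sqrt q$. By Fact~\ref{fct:net}, the total number of pairs $(x_0,v_0)$ of net points is at most
\[
 \binom ns^2(240\sqrt q)^{3s}\le\big((3q^2)^2(240\sqrt q)^3\big)^{m/q}\le2^{m/2}
\]
for large $q$. For each pair, $Gx_0$ is a standard Gaussian vector. Its density is at most $(2\pi)^{-m/2}$, and an $\ell_1$ ball of radius $m/5$ has volume $(2m/5)^m/m!$. So $\norm[1]{Gx_0+v_0}\le m/5$ has probability at most
\[
 (2\pi)^{-m/2}\frac{(2m/5)^m}{m!}\le\Big(\frac{2\exp(1)}{5\sqrt{2\pi}}\Big)^m\le2^{-m}.
\]
Thus, except with probability $2^{-m/2}$, every pair has $\norm[1]{Gx_0+v_0}>m/5$. Suppose that this holds, that $\norm G\le3\sqrt n$, and that \eqref{eq:sparse} fails for some $x$ and $v$. By scaling we may take $\norm[2]{x}=1$. Then $\norm[1]{v}\le4m\sqrt q$, and the nearest net points satisfy $\norm[1]{Gx_0+v_0}\le m/10+m/20+m/20=m/5$. This contradiction proves \eqref{eq:sparse}.

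Now let $x,z$ be arbitrary, and let $x',z'$ keep their $s$ largest entries. We have
\[
 3\sqrt n\,(\Gamma x'+Mz')=Gx'+v,\qquad v=-(\Id-\Pi)Gx'+3\sqrt n\,Mz',
\]
and $v$ is of the form allowed in \eqref{eq:sparse}. Hence $\sqrt m\,\norm[2]{x'}\le30\sqrt q\,\norm[1]{\Gamma x'+Mz'}$. By Fact~\ref{fct:shell}, $\sqrt m\,\norm[2]{x-x'}\le\sqrt q\,\norm[1]{x}$, and likewise for $z$. It follows that
\[
 \norm[1]{\Gamma(x-x')+M(z-z')}\le\sqrt q\,\norm[1]{x}+2q\norm[1]{z}.
\]
Combining these bounds,
\[
 \sqrt m\,\norm[2]{x}\le30\sqrt q\,\norm[1]{\Gamma x+Mz}+(30q+\sqrt q)\norm[1]{x}+60q^{3/2}\norm[1]{z},
\]
which gives (b) for $q\ge3600$.

\smallskip
\emph{Property (c).} Fix $0\le h\le\lg m$ and let $s_h=2^{-h}n\ge q$. Divide the rows into $2^h$ intervals of length $2^{-h}m\le s_h$. Let $R$ be one of these intervals, and let $S\subseteq[n]$ have size $s_h$. The rows of $\Pi$ indexed by $R$ form a matrix of norm at most $1$. By polar decomposition it equals $PU$, where $\norm P\le1$ and $U$ has $|R|$ orthonormal rows. The matrix $UG$ again has independent standard Gaussian entries. Fact~\ref{fct:gnorm}, with $\theta=3\sqrt{s_h(h+1)}$, therefore shows that the submatrix $(\Pi G)_{R,S}$ satisfies
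\[
 \norm{(\Pi G)_{R,S}}\le5\sqrt{s_h(h+1)}
\]
except with probability $\exp(-4s_h(h+1))$. The number of pairs $(R,S)$ is $2^h\binom n{s_h}\le\exp(2s_h(h+1))$. So the bound holds for all $h$, $R$ and $S$, except with probability at most $\sum_{h\ge0}\exp(-2q(h+1))$.

Any set $R$ of at most $2^{-h}m$ consecutive rows is covered by two of the intervals. For $x$ with at most $s_h$ nonzero entries, we thus have
\[
 \norm[2]{(\Gamma x)_R}\le\frac{5\sqrt2}{3}\sqrt{h+1}\;2^{-h/2}\norm[2]{x}\le3\sqrt{h+1}\;2^{-h/2}\norm[2]{x}.
\]
For general $x$, apply this to each piece in Fact~\ref{fct:shell}, with $s_h$ in place of $s$. Since $2^{-h/2}s_h^{-1/2}=n^{-1/2}\le m^{-1/2}$, we obtain (c).

The three failure probabilities add up to less than $1$ when $q_0$ is large.
\end{proof}

\end{document}
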